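\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\overline{\Phi}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}

\title{Simultaneous confidence bounds for the false discovery proportion without joint invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Permutation methods give post hoc bounds for the false discovery proportion (FDP) that are valid in finite samples and adapt to dependence. They require the true hypotheses to be jointly invariant under a group.
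We construct bounds with both properties that need no assumption on the joint distribution of the tested variables. It suffices that subjects are independent and that each true hypothesis has bounded scores with nonpositive mean.
The method rests on a new inequality: after a slight reweighting of the subjects, whose size does not depend on the number of hypotheses, the null statistics satisfy a one-sided law of large numbers.
The bounds hold for all sets of hypotheses at once and have a polynomial-time shortcut.
If the selected variables are weakly correlated, the confidence bound is asymptotically no larger than the usual point estimate of the FDP, however dependent the other variables are.
For every joint distribution, the full method matches a lower bound for all valid methods, with the sharp constant in front of $\log(1/\alpha)$, up to a shift in signal strength that does not depend on $\alpha$ and a small fraction of the hypotheses.
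\end{abstract}

\section{Introduction}

A researcher who tests thousands of hypotheses usually decides which ones to report after seeing the results. Simultaneous confidence bounds for the false discovery proportion (FDP) allow this. With probability $1-\alpha$ they bound the number of true hypotheses in every set at once \citep{gw06,gs11}.

How small such bounds can be depends on what is assumed about dependence. Among $m$ true hypotheses we expect $mt$ \emph{p}-values below $t$. If only their marginal distributions are known, there may be about $mt/\alpha$ of them with probability $\alpha$. Simultaneity in $t$ costs a further factor $\log m$ \citep{hommel}. Simes' inequality removes the logarithm under positive dependence \citep{gmks}, and for Gaussian statistics with arbitrary correlation it holds up to a constant \citep{wei}. The factor $1/\alpha$ remains. It also remains when e-values are averaged, which is essentially the best symmetric way to merge them under arbitrary dependence \citep{vw21,vw23}.

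Permutation methods can avoid this factor, because they learn the dependence from the data. The approach of \citet{meins} was put on an exact footing and improved by \citet{hsg}. It was developed further by \citet{bnr}, \citet{notip}, \citet{vesely} and \citet{hem25}. All these methods assume that the \emph{joint} distribution of the null variables is invariant under a group. This is more than the hypotheses state. It fails, for example, if two unaffected genes are correlated differently in cases and controls, and error control can then be lost \citep{huang}. Bootstrap methods avoid the assumption, but their guarantees are asymptotic \citep{dav}. \citet{hem25} notes that no powerful finite-sample method for FDP confidence seems to be known that is free of dependence assumptions. Computation is a second difficulty. The iterative method of \citet{hsg} searches over exponentially many subsets, and its fast approximation has no proven validity.

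This paper shows that adaptation to dependence is possible in finite samples without a group and without any joint assumption. We consider statistics that are sums of bounded scores over subjects. We prove that, with probability $1-\alpha$, the subjects can be slightly reweighted so that the number of large null statistics barely exceeds its expectation under a standard normal distribution. Hence discoveries beyond this number that survive all slight reweightings are true discoveries.

We obtain three results from this.
First, we get bounds that are valid for all sets, for any number of hypotheses and any dependence between them. A semidefinite program gives a valid shortcut (Theorem~\ref{thm:valid} and Proposition~\ref{prop:short}).
Second, dependence is paid for only within the selected set. For a set $S$ of standardized statistics above $z$, the bound is essentially $m\Pb(z)$ plus a multiple of the largest eigenvalue of the correlation matrix of $S$, where $\Pb=1-\Phi$ is the normal tail function (Theorem~\ref{thm:weak}). The first term is the point estimate behind the method of \citet{bh}, with no factor $1/\alpha$.
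Third, the method is nearly optimal at every distribution. No valid method can reliably exclude a distribution within Kullback--Leibler distance $(1-\eps)\log(1/\alpha)/n$ of the truth, where $n$ is the sample size. What our full method fails to certify is explained by a distribution within $(1+\eps)\log(1/\alpha)/n$, up to a shift of the means and a small fraction of the hypotheses (Theorem~\ref{thm:opt}).

Several ingredients are borrowed. That a typical sample lies close to any set of large probability is the theme of concentration of measure \citep{borell,maurey,tal}. Proofs that build the perturbation step by step go back to \citet{marton} and \citet{lehec}. There the perturbation involves a known Gaussian law or new draws from the unknown distribution. Ours only reweights the observed subjects, so its effect can be computed. The form of the weights and their penalty come from empirical likelihood \citep{owen}. We also use testing by betting \citep{wsr} and hedging through the heat equation \citep{sv}. The semidefinite relaxation resembles those in robust mean estimation \citep{hopkins,cfb}.

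Section~\ref{sec:rew} contains the reweighting inequality and Section~\ref{sec:bounds} the confidence bounds. Section~\ref{sec:power} studies their power and compares them with permutation bounds.

\section{Reweighting the subjects}\label{sec:rew}

\subsection{Setting and notation}

There are $n$ subjects and $m$ hypotheses, indexed by $[m]=\{1,\dots,m\}$. Subject $i$ contributes a score $X_{ij}$ to hypothesis $j$. Let $\F_i$ be the $\sigma$-field generated by the data of the first $i$ subjects. Let $\N\subseteq[m]$ index the true hypotheses and put $m_0=\#\N$. We take $m_0\geq1$, since otherwise every nonnegative bound is valid.

\begin{assumption}\label{as}
There is a known $b$ with $|X_{ij}|\leq b$ for all $i,j$. For $j\in\N$ and all $i$, $\E(X_{ij}\mid\F_{i-1})\leq0$.
\end{assumption}

For independent subjects the second condition is $\E X_{ij}\leq0$, which concerns one hypothesis at a time.

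Write $X_j=(X_{1j},\dots,X_{nj})$. For weights $w\in\mathbb{R}^n$ define
\[
T_j=\sum_i X_{ij},\qquad T_j(w)=\sum_i w_iX_{ij},\qquad \R(z)=\{j:T_j\geq z\}.
\]
The scores are meant to be scaled so that $T_j$ is a $z$-statistic, in which case $b$ is of order $n^{-1/2}$. For $S\subseteq[m]$ let $V(S)=\#(S\cap\N)$. The FDP of a nonempty set $S$ is $V(S)/\#S$. We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix.

\begin{definition}
A simultaneous bound at level $\alpha$ is a data-dependent set function $\widehat V$ such that, with probability at least $1-\alpha$, $V(S)\leq\widehat V(S)$ for all $S\subseteq[m]$.
\end{definition}

Restricted to the sets $\R(z)$, this is a confidence envelope in the sense of \citet{hsg}. Reporting any set with $\widehat V(S)\leq q\,\#S$ ensures that the FDP exceeds $q$ with probability at most $\alpha$.

\subsection{Examples of scores}

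With paired data, let $D_{ij}$ be the difference for subject $i$ on variable $j$. If the $j$th hypothesis says that $D_{ij}$ is symmetric about zero, any bounded odd function of $D_{ij}$ is a valid score. An example is $n^{-1/2}\operatorname{sign}(D_{ij})$. Joint symmetry is not needed.

Next, suppose that each hypothesis says that some pair of variables is independent, such as a gene and a case--control label, or two genes. Divide an i.i.d.\ sample into $n$ blocks of size $g$, and let the blocks play the role of subjects. Let $X_{ij}$ be $\{(g-1)/n\}^{1/2}$ times the sample correlation of the $j$th pair in block $i$, or zero if that is undefined. Under the hypothesis, all pairings within the block are equally likely. So the score has mean zero, and it has variance $1/n$ if the correlation is almost surely defined. This includes the edges of a correlation network, for which there is in general no common permutation group.

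For two-sided testing we include both $X_j$ and $-X_j$. A discovery with the wrong sign then counts as false.

\subsection{The reweighting inequality}

A \emph{strategy} with maximal stake $k$ is a sequence of measurable functions $h_i:\mathbb{R}^{i-1}\to[0,k]$. Its capital after $y_1,\dots,y_n$ is
\[
W(y_1,\dots,y_n)=\prod_{i=1}^n\{1+h_i(y_1,\dots,y_{i-1})\,y_i\}.
\]
Let $W_j(w)=W(w_1X_{1j},\dots,w_nX_{nj})$ be the capital when the strategy is played on the reweighted scores of hypothesis $j$.

Fix $\alpha,\sigma\in(0,1)$ and $\beta\geq1$, and suppose that $\kappa:=\beta kb\leq1/4$. Put
\begin{equation}\label{eq:Krho}
L=\log\frac1\alpha,\qquad K=1+\frac{e^{L/\beta}-1}{\sigma},\qquad
\rho=\frac{\{2L-2\beta\log(1-\sigma)\}^{1/2}}{1-\kappa},
\end{equation}
and let $\W=\{w\in[4/5,4/3]^n:\|w-\mathbf 1\|\leq\rho\}$. For weights in $[4/5,4/3]$ we have $k|w_iX_{ij}|\leq1/3$, so all capitals are positive.

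Without reweighting, Markov's inequality bounds the average capital of the true hypotheses by $1/\alpha$. The next theorem replaces $1/\alpha$ by $K$, which is close to $1$ for large $\beta$. Neither $K$ nor $\rho$ depends on $m$.

\begin{theorem}\label{thm:rew}
Under Assumption~\ref{as}, with probability at least $1-\alpha$ there is a $w\in\W$ such that
\[
\frac1{m_0}\sum_{j\in\N}W_j(w)\leq K.
\]
\end{theorem}

\begin{proof}
We choose the weights one at a time, with $w_i$ being $\F_i$-measurable. Let $W_{j,i}$ be the capital for hypothesis $j$ after the first $i$ reweighted scores, and let $h_{ij}$ be its $i$th stake. Both $W_{j,i-1}$ and $h_{ij}$ are $\F_{i-1}$-measurable. Define
\[
Y_i=1-\sigma+\frac{\sigma}{m_0}\sum_{j\in\N}W_{j,i},\qquad
r_i=\frac{\sigma}{m_0Y_{i-1}}\sum_{j\in\N}W_{j,i-1}h_{ij}X_{ij}.
\]
The variable $r_i$ does not involve $w_i$. We have $|r_i|\leq kb$, $\E(r_i\mid\F_{i-1})\leq0$, $Y_0=1$ and $Y_i=Y_{i-1}(1+w_ir_i)$. Now choose
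\[
w_i=\frac1{1+(\beta-1)r_i}\in\Big[\frac1{1+\kappa},\frac1{1-\kappa}\Big]\subseteq\Big[\frac45,\frac43\Big].
\]
Then $1+w_ir_i=w_i(1+\beta r_i)$ and $(\beta-1)w_ir_i=1-w_i$. Hence
\[
(1+w_ir_i)^\beta\leq(1+w_ir_i)\,e^{(\beta-1)w_ir_i}=(1+\beta r_i)\,w_ie^{1-w_i}.
\]
Multiplying over $i$ and writing $D(w)=\sum_i(w_i-1-\log w_i)\geq0$, we get
\[
Y_n^\beta\,e^{D(w)}\leq\prod_{i=1}^n(1+\beta r_i).
\]
The right-hand side is a positive supermartingale that starts at $1$. So with probability at least $1-\alpha$,
\[
\beta\log Y_n+D(w)\leq L.
\]
On this event $Y_n\leq e^{L/\beta}$, which is the claimed bound on the average capital. Since $Y_n\geq1-\sigma$, also $D(w)\leq L-\beta\log(1-\sigma)$. The function $x-1-\log x$ has second derivative at least $(1-\kappa)^2$ on the range of the weights. Thus $D(w)\geq(1-\kappa)^2\|w-\mathbf 1\|^2/2$, and $w\in\W$.
\end{proof}

The weights in the proof depend on $\N$ and cannot be computed. We will only use that they exist.

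\subsection{Examples of strategies}

To count false positives, we need strategies that gain much when the statistic is large.

\begin{definition}\label{def:rule}
A rule at level $\alpha$ consists of a strategy and parameters as in Theorem~\ref{thm:rew}, a cut-off $a$, a rate $\theta>0$ and a set $\J\subseteq[m]$, such that
\[
W_j(w)\geq K/\theta\quad\text{whenever } w\in\W,\ j\in\J\text{ and }T_j(w)>a.
\]
Only $\J$ may depend on the data.
\end{definition}

By Theorem~\ref{thm:rew}, with probability at least $1-\alpha$ there is then a $w\in\W$ with
\begin{equation}\label{eq:count}
\#\{j\in\N\cap\J:T_j(w)>a\}\leq m_0\theta.
\end{equation}

The simplest strategy has constant stakes $h_i=k$. For $|x|\leq1/3$ we have $\log(1+x)\geq x-x^2$, so $W_j(w)\geq\exp\{kT_j(w)-2k^2\|X_j\|^2\}$. For any $a$ and $v>0$ this gives the \emph{exponential rule}
\begin{equation}\label{eq:exp}
\J=\{j:\|X_j\|^2\leq v\},\qquad\theta=K\exp(2k^2v-ka).
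\end{equation}

A rate close to $\Pb(a)$ requires a final capital that resembles an indicator function. Let $\zeta$ be standard normal and define
\[
\psi(s)=\frac1{1+e^{-ks}},\qquad u(s,q)=\E\,\psi(s+\sqrt q\,\zeta)\quad(q\geq0).
\]
Subscripts on $u$ denote partial derivatives.

\begin{lemma}\label{lem:hedge}
We have $0<u_s\leq ku$ and $u(s,q)\geq e^{-k^2q/2}\psi(s)$. If $k|y|\leq1/3$ and $y^2\leq q$, then
\[
u(s+y-k^2|y|^3,\,q-y^2)\leq u(s,q)+u_s(s,q)\,y.
\]
\end{lemma}

\begin{proof}
We have $0<\psi'\leq k\psi$. With $x=1-2\psi\in(-1,1)$,
\[
\psi''=kx\psi',\qquad\psi'''=\tfrac12k^2(3x^2-1)\psi',\qquad\psi''''=k^3x(3x^2-2)\psi'.
\]
Taking expectations gives $0<u_s\leq ku$ and $|\partial_s^lu|\leq k^{l-1}u_s$ for $l=2,3,4$. As $u_q=u_{ss}/2$, it follows that
\[
|\partial_q\log u|\leq k^2/2,\qquad|\partial_s\log u_s|\leq k,\qquad|\partial_q\log u_s|\leq k^2/2.
\]
The first of these gives the lower bound on $u$.

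Let $f(t)=u(s+ty,q-t^2y^2)$ for $t\in[0,1]$, and let $p=u_s(s+y,q-y^2)$. Along this path $u_s\leq e^{1/3+1/18}p\leq\frac32p$. By the heat equation, $f''(t)=-2ty^3u_{sss}+t^2y^4u_{ssss}$. Therefore
\[
f(1)-f(0)-f'(0)\leq\tfrac32\,p\,k^2|y|^3\int_0^1(1-t)(2t+t^2/3)\,dt=\tfrac{13}{24}\,p\,k^2|y|^3.
\]
Lowering the first argument of $u$ from $s+y$ by $k^2|y|^3$ decreases $u$ by at least $e^{-1/27}p\,k^2|y|^3$, and $e^{-1/27}>13/24$. Since $f'(0)=u_s(s,q)y$, the claim follows.
\end{proof}

\begin{proposition}\label{prop:normal}
Let $a,c\in\mathbb{R}$ and $3b\rho\leq\eta\leq1/4$. There is a rule with cut-off $a$ and
\[
\J=\big\{j:\big|\|X_j\|^2-1\big|\leq\eta\big\},\qquad
\theta=Ke^{2k^2\eta}\,\frac{u(-c,1+2\eta)}{\psi(a-c-2k^2b)}.
\]
\end{proposition}

\begin{proof}
Given $y_1,y_2,\dots$, let $s_0=-c$, $q_0=1+2\eta$, $s_i=s_{i-1}+y_i-k^2|y_i|^3$ and $q_i=q_{i-1}-y_i^2$. Let the stake $h_i$ be the value of $u_s/u$ at $(s_{i-1},\max(q_{i-1},0))$. It lies in $[0,k]$.

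Take $y_i=w_iX_{ij}$ with $w\in\W$ and $j\in\J$. By the Cauchy--Schwarz inequality,
\[
\Big|\sum_iy_i^2-\|X_j\|^2\Big|\leq\tfrac73\,b\,\|w-\mathbf 1\|\,\|X_j\|\leq3b\rho\leq\eta.
\]
So all $q_i$ are nonnegative, $q_n\leq4\eta$, and $\sum_i|y_i|^3\leq\frac43b(1+2\eta)\leq2b$. Applying Lemma~\ref{lem:hedge} at each step,
\[
W_j(w)\geq\frac{u(s_n,q_n)}{u(s_0,q_0)}\geq e^{-2k^2\eta}\,\frac{\psi(T_j(w)-c-2k^2b)}{u(-c,1+2\eta)}.
\]
This is at least $K/\theta$ when $T_j(w)>a$.
\end{proof}

We call this the \emph{normal rule}. Its validity involves no approximation. In Section~\ref{sec:weak} we tune it so that $\theta$ is close to $\Pb(a)$.

\section{Simultaneous bounds}\label{sec:bounds}

\subsection{Full method}

For a given rule, let
\[
A(S)=\max_{\|\Delta\|\leq\rho}\#\{j\in S:\ j\notin\J\ \text{ or }\ T_j+\langle\Delta,X_j\rangle\leq a\}.
\]
Apart from the hypotheses outside $\J$, this is the largest number of statistics in $S$ that a single reweighting can bring down to the cut-off. One reweighting can move many statistics only if their scores are correlated. This is how the method adapts to dependence.

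Fix rules $l=1,\dots,M$ at levels $\alpha_l$ with $\sum_l\alpha_l\leq\alpha$, and write $\theta_l$ and $A_l$ for the corresponding quantities. For $h\in\{0,\dots,m\}$ define
\begin{equation}\label{eq:Vh}
V^*_h(S)=\min\Big[\#S,\ \min_l\{h\theta_l+A_l(S)\}\Big].
\end{equation}
Here $h$ stands for the unknown $m_0$. As in closed testing \citep{gmks}, we replace it by the largest value that the bounds do not contradict:
\begin{equation}\label{eq:mhat}
\widehat m=\max\{h:h\leq V^*_h([m])\},\qquad V^*=V^*_{\widehat m}.
\end{equation}

\begin{theorem}\label{thm:valid}
Under Assumption~\ref{as}, $V^*$ is a simultaneous bound at level $\alpha$.
\end{theorem}

\begin{proof}
With probability at least $1-\alpha$, every rule has a weight vector that satisfies \eqref{eq:count}. Suppose this happens. Fix a rule $l$, its weight vector $w$ and any set $S$. At most $m_0\theta_l$ true hypotheses have both $j\in\J$ and $T_j(w)>a$. Taking $\Delta=w-\mathbf 1$ shows that at most $A_l(S)$ members of $S$ lack one of these properties. So $V(S)\leq V^*_{m_0}(S)$ for all $S$. The case $S=[m]$ gives $m_0\leq\widehat m$, and $V^*_h$ is nondecreasing in $h$.
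\end{proof}

\subsection{Shortcut}

Computing $A(S)$ is a combinatorial problem, so we bound it from above. Let $S^+=\{j\in S\cap\J:T_j>a\}$ and
\begin{equation}\label{eq:sdp}
\Ab(S)=\min_{d\in[0,1]^{S^+}}\bigg\{\#S-\sum_{j\in S^+}d_j+\rho^2\,\bigg\|\sum_{j\in S^+}\frac{d_j\,X_jX_j^{\top}}{(T_j-a)^2}\bigg\|\bigg\}.
\end{equation}
Define $\Vb_h$ and $\Vb$ as in \eqref{eq:Vh} and \eqref{eq:mhat}, with $\Ab_l$ in place of $A_l$.

\begin{proposition}\label{prop:short}
We have $A\leq\Ab$. Hence $V^*\leq\Vb$, and under Assumption~\ref{as}, $\Vb$ is a simultaneous bound at level $\alpha$.
\end{proposition}

\begin{proof}
Let $j\in S^+$. If $T_j+\langle\Delta,X_j\rangle\leq a$, then $\langle\Delta,X_j\rangle^2\geq(T_j-a)^2$. So the indicator of this event is at most $1-d_j+d_j\langle\Delta,X_j\rangle^2/(T_j-a)^2$. Sum over $S^+$ and add $\#(S\setminus S^+)$.
\end{proof}

Problem \eqref{eq:sdp} is a semidefinite program and can be solved to any fixed accuracy in time polynomial in $m$ and $n$. Every feasible $d$ gives a valid bound, so stopping early is safe. In particular, for $z>a$ and any $S_0\subseteq S\cap\J\cap\R(z)$, taking $d$ to be the indicator of $S_0$ gives
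\begin{equation}\label{eq:closed}
\Vb_h(S)\leq\#(S\setminus S_0)+h\theta+\frac{\rho^2\,\widehat\lambda(S_0)}{(z-a)^2}.
\end{equation}
Here $\widehat\lambda(S_0)$ is the largest eigenvalue of the matrix with entries $\widehat G_{jj'}=\langle X_j,X_{j'}\rangle$, $j,j'\in S_0$.

\section{Power}\label{sec:power}

\subsection{Setting}

From now on $X_{ij}=\xi_{ij}/\sqrt n$, where $\xi_1,\dots,\xi_n$ are independent copies of a vector $\xi$ with distribution $P$ on $[-b_0,b_0]^m$. Put $\mu_j(P)=\sqrt n\,\E_P\xi_j$. Hypothesis $j$ is true if $\mu_j(P)\leq0$. Let $G=\E\xi\xi^\top$, and let $\lambda(S)$ be the largest eigenvalue of the submatrix of $G$ indexed by $S$, with $\lambda(\emptyset)=0$. We take $\alpha\leq1/e$.

The following lemma controls averages over data-dependent sets, with no dependence on $m$.

\begin{lemma}\label{lem:avg}
Let each of $U_1,\dots,U_N$ be the mean of $n$ i.i.d.\ centred variables with values in an interval of length $2c$. With probability at least $1-\eps$, for all $\gamma\in(0,1]$ and all probability vectors $\pi$ with entries at most $1/(\gamma N)$,
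\[
\sum_x\pi_xU_x^2\leq\frac{4c^2}{n}\log\frac{\sqrt2}{\eps\gamma}.
\]
\end{lemma}

\begin{proof}
By Hoeffding's lemma, $U_x$ is sub-Gaussian with variance proxy $c^2/n$. So $Z_x=\exp\{nU_x^2/(4c^2)\}$ has mean at most $\sqrt2$. With probability at least $1-\eps$, $N^{-1}\sum_xZ_x\leq\sqrt2/\eps$. Then $\sum_x\pi_xZ_x\leq\sqrt2/(\eps\gamma)$, and Jensen's inequality gives the claim.
\end{proof}

In the next two proofs, $\eps_1$ is $\eps$ times a sufficiently small absolute constant. Constants in $O(\cdot)$ are absolute. Constants in $\lesssim$ depend only on $\eps$ and $b_0$, and not on the constant $C$ of the statement, which is chosen last.

\subsection{Weakly correlated discoveries}\label{sec:weak}

\begin{theorem}\label{thm:weak}
For all $\eps\in(0,1)$ and $b_0>0$ there is a $C$ with the following property. Let $\bar z\geq2$, $\ell=\log(\bar z/\alpha)$ and $n\geq C\bar z^6\ell^2$. There is a family of normal rules with total level $\alpha$, whose parameters depend on neither $m$ nor $P$, such that with probability at least $1-\eps$,
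\begin{equation}\label{eq:oracle}
\Vb_h(S)\leq\#(S\setminus S_0)+(h+\eps m)\Pb(z)+\eps\,\#S_0+C\ell\bar z^2\lambda(S_0).
\end{equation}
This holds simultaneously for all $h\leq m$, all $|z|\leq\bar z$, all $S\subseteq[m]$, and all $S_0\subseteq S\cap\R(z)$ whose members satisfy $|G_{jj}-1|\leq1/(C\bar z^2)$.
\end{theorem}

\begin{proof}
\emph{The rules.} Let $\delta=\eps_1/\bar z$. Use as cut-offs the $M\lesssim\bar z^2$ multiples of $\delta$ in $[-\bar z-2\delta,\bar z]$, each at level $\alpha/M$. In \eqref{eq:Krho} we then have $L=\log(M/\alpha)\lesssim\ell$. Take $b=b_0/\sqrt n$ and
\[
\sigma=\tfrac12,\qquad\beta=L/\eps_1,\qquad k=\bar z/\eps_1^2,\qquad\eta=\eps_1/k^2,\qquad c=a-2k^2b-\delta.
\]
Since $\kappa\lesssim\ell\bar z/\sqrt n$, we have $\kappa\leq1/4$ for large $C$, and then $\rho^2\lesssim\ell$. Also $b\rho/\eta\lesssim\bar z^2\sqrt{\ell/n}$ and $k^2b/\delta\lesssim\bar z^3/\sqrt n$. So for large $C$ we have $3b\rho\leq\eta$ and $2k^2b\leq\delta$, and Proposition~\ref{prop:normal} applies.

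\emph{The rate.} Given $z$, use the rule with $a\in(z-2\delta,z-\delta]$. The factors $K$, $e^{2k^2\eta}$ and $1/\psi(\delta)=1+e^{-1/\eps_1}$ in $\theta$ are all $1+O(\eps_1)$. Let $v=1+2\eta$ and $x=c/\sqrt v$, so that $|x-z|\leq5\delta$ and $|x|\leq\bar z+1$. With $\Lambda$ a standard logistic variable,
\[
u(-c,v)=\E\,\Pb\{x-\Lambda/(k\sqrt v)\}.
\]
The function $\log\Pb$ is concave, and its derivative at any point $y$ lies in $[-|y|-1,0)$. Bounding it by its tangent at $x$ gives, for some $0<s\leq(\bar z+2)/k\leq2\eps_1^2$,
\[
u(-c,v)\leq\Pb(x)\,\E e^{s\Lambda}=\Pb(x)\frac{\pi s}{\sin\pi s}.
\]
Moreover $\Pb(x)\leq e^{5\delta(\bar z+2)}\Pb(z)$. Hence $\theta\leq\{1+O(\eps_1)\}\Pb(z)$.

\emph{The set $\J$.} Let $s_0=m\Pb(\bar z)$, and note that $\Pb(\bar z)\geq e^{-\bar z^2}$. For large $C$, the condition on $G_{jj}$ implies $|G_{jj}-1|\leq\eta/2$. By Hoeffding's inequality, such a $j$ is outside $\J$ with probability at most $2\exp\{-n\eta^2/(2b_0^4)\}$, which is at most $\eps_1^2\Pb(\bar z)$ for large $C$. So with probability at least $1-\eps_1$, at most $\eps_1s_0$ such indices are outside $\J$.

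\emph{The eigenvalue.} Apply Lemma~\ref{lem:avg} to the $m^2$ entries of $\widehat G-G$, with $\pi$ uniform on $S_0\times S_0$, and bound the operator norm by the Frobenius norm. With probability at least $1-\eps_1$, every nonempty $S_0$ satisfies
\[
\widehat\lambda(S_0)-\lambda(S_0)\leq\frac{2b_0^2\,\#S_0}{\sqrt n}\Big\{\log\frac{\sqrt2\,m^2}{\eps_1(\#S_0)^2}\Big\}^{1/2}\lesssim\frac{(\#S_0+s_0)\bar z}{\sqrt n}.
\]
The last step uses that the middle expression increases with $\#S_0$ on $(0,m]$. Now $\rho^2/\delta^2\lesssim\ell\bar z^2$ and $\ell\bar z^3/\sqrt n\leq C^{-1/2}$. So for large $C$,
\[
\rho^2\widehat\lambda(S_0)/\delta^2\leq C\ell\bar z^2\lambda(S_0)+\eps_1(\#S_0+s_0).
\]
Finally apply \eqref{eq:closed} to $S_0\cap\J$, using $\widehat\lambda(S_0\cap\J)\leq\widehat\lambda(S_0)$, $z-a\geq\delta$ and $s_0\leq m\Pb(z)$.
\end{proof}

To interpret \eqref{eq:oracle}, let all $G_{jj}=1$, fix $\alpha$ and $\bar z$, and let $n\to\infty$ while $\eps\to0$ slowly enough. If $\lambda(\R(z))=o_P(m)$, then
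\[
\Vb(\R(z))\leq m\Pb(z)+o_P(m).
\]
Nothing is required of the variables outside $\R(z)$. A strongly correlated group inside $\R(z)$ can be left out of $S_0$ and then costs at most its own size.

If $\lambda([m])=o(m)$, we can also apply \eqref{eq:oracle} with $S=[m]$ and $S_0=\R(z_0)$, where $|z_0|\leq\bar z$. This gives $\widehat m\leq\{m-\#\R(z_0)\}/\Phi(z_0)+o_P(m)$, and so
\[
\Vb(\R(z))\leq\frac{m-\#\R(z_0)}{\Phi(z_0)}\,\Pb(z)+o_P(m).
\]
The leading term is the point estimate of \citet{storey}. To first order, there is then no price for confidence, for simultaneity, or for validity under arbitrary dependence. The theorem also covers sparse problems, since $\bar z$ may grow almost as fast as $n^{1/6}$.

\subsection{Optimality under arbitrary dependence}

When the discoveries are strongly correlated, any valid method has to pay for this. To measure how much, define
\[
H(S,r,a)=\max\big\{\#\{j\in S:\mu_j(Q)\leq a\}:\ n\,\KL(P\,\|\,Q)\leq r\big\},
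\]
where $Q$ ranges over the distributions on $[-b_0,b_0]^m$. Thus $H(S,r,0)$ is the largest number of hypotheses in $S$ that are true under some distribution close to $P$. The usual change-of-measure argument gives a lower bound. It applies even to methods that are designed for one particular $P$ and $S$.

\begin{proposition}\label{prop:lower}
Let $\widehat V$ be a simultaneous bound at level $\alpha$ under every distribution on $[-b_0,b_0]^m$. For every $P$, every fixed $S$ and every $r\geq0$,
\[
P^n\{\widehat V(S)\geq H(S,r,0)\}\geq1-\frac{r+\log2}{\log(1/\alpha)}.
\]
\end{proposition}

\begin{proof}
Let $Q$ attain $H(S,r,0)$ and let $E=\{\widehat V(S)<H(S,r,0)\}$. Then $Q^n(E)\leq\alpha$. By the data processing inequality, $r\geq\KL(P^n\|Q^n)\geq P^n(E)\log(1/\alpha)-\log2$.
\end{proof}

So for small $\alpha$, no method gets below $H(S,(1-\eps)\log(1/\alpha),0)$ with probability close to one. A single rule nearly attains this limit, for every $P$ and all $S$ at once.

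\begin{theorem}\label{thm:opt}
For all $\eps\in(0,1)$ and $b_0>0$ there is a $C$ with the following property. Let $\gamma\in(0,1/e]$, $\Gamma=\log(1/\gamma)$, $L=\log(1/\alpha)$ and $n\geq CL^2\Gamma$. There is an exponential rule at level $\alpha$, whose parameters depend on neither $m$ nor $P$, such that with probability at least $1-\eps$, for all $S\subseteq[m]$,
\begin{align}
V^*(S)&\leq H\big(S,(1+\eps)L,C\sqrt\Gamma\big)+\gamma m,\label{eq:opt1}\\
\Vb(S)&\leq3H\big(S,CL,C\sqrt\Gamma\big)+\eps\,\#S+2\gamma m.\label{eq:opt2}
\end{align}
\end{theorem}

\begin{proof}
\emph{The rule.} In \eqref{eq:exp} take $\sigma=\eps_1$, $\beta=L$, $v=b_0^2$, $k=\sqrt\Gamma/b_0$ and $a=(3\Gamma+\log2K)/k$. Then $\J=[m]$, $K\lesssim1$, $\theta=\gamma/2$ and $a\lesssim\sqrt\Gamma$. For large $C$ we have $\kappa=L\sqrt{\Gamma/n}\leq\eps_1$, so that $2L\leq\rho^2\leq2L\{1+O(\eps_1)\}$.

Write $\mu=\mu(P)$. Apply Lemma~\ref{lem:avg} to $(T-\mu)/\sqrt n$ with weights $\pi$, and to $\widehat G-G$ with weights $\pi\otimes\pi$. With probability at least $1-2\eps_1$, every probability vector $\pi$ with entries at most $2/(\gamma m)$ satisfies
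\begin{equation}\label{eq:event}
|\pi^\top(T-\mu)|\lesssim\sqrt\Gamma,\qquad|\pi^\top(\widehat G-G)\pi|\lesssim\sqrt{\Gamma/n}\leq1/L.
\end{equation}
Fix a data set for which this holds. Expectations below concern a fresh $\xi\sim P$.

\emph{From a reweighting of the sample to a distribution.} Let $\tau\in\{\rho,\rho/\eps_1^2\}$, so that $1\leq\tau^2\lesssim L$. Let $\|\Delta\|\leq\tau$ and $I=\{j\in S:T_j+\langle\Delta,X_j\rangle\leq a\}$. We claim that
\begin{equation}\label{eq:transfer}
\#I\leq H\Big(S,\frac{\tau^2}{2(1-\eps_1)},C\sqrt\Gamma\Big)+\frac{\gamma m}2.
\end{equation}
We may assume $\#I\geq\gamma m/2$. Then the set $\Pi$ of probability vectors supported on $I$ with entries at most $2/(\gamma m)$ is nonempty, convex and compact. For $\pi\in\Pi$, the Cauchy--Schwarz inequality gives $\pi^\top T\leq a+\tau(\pi^\top\widehat G\pi)^{1/2}$. By \eqref{eq:event}, there is an $a_1\lesssim\sqrt\Gamma$ such that
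\[
\pi^\top\mu\leq a_1+\tau(\pi^\top G\pi)^{1/2}\leq a_1+\tau b_0\qquad(\pi\in\Pi).
\]
Let $s_\pi$ be the standard deviation of $\pi^\top\xi$. Then $(\pi^\top G\pi)^{1/2}\leq s_\pi+|\pi^\top\mu|/\sqrt n$. If $\pi^\top\mu>0$, we have $\tau\,\pi^\top\mu/\sqrt n\leq\tau(a_1+\tau b_0)/\sqrt n\lesssim1$. Hence, for some $0\leq a_2\lesssim\sqrt\Gamma$,
\begin{equation}\label{eq:sd}
\pi^\top\mu\leq a_2+\tau s_\pi\qquad(\pi\in\Pi).
\end{equation}

Let $\mathcal G$ be the convex set of functions $g=g(\xi)$ with $\E g=0$, $\E g^2\leq\tau^2$ and $|g|\leq2b_0\tau^2$. For each $\pi\in\Pi$ there is a $g\in\mathcal G$ with $\pi^\top\{\mu-\E(g\xi)\}\leq a_2+1$. Indeed, by \eqref{eq:sd} we can take $g=\tau\pi^\top(\xi-\E\xi)/s_\pi$ if $s_\pi\geq1/\tau$, and $g=0$ otherwise. The expression $\pi^\top\{\mu-\E(g\xi)\}$ is affine in $\pi$ and in $g$, and $\Pi$ is compact. By the minimax theorem \citep{sion}, there is a single $g\in\mathcal G$ with
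\[
\pi^\top\{\mu-\E(g\xi)\}\leq a_2+2\qquad\text{for all }\pi\in\Pi.
\]
Fewer than $\gamma m/2$ indices $j\in I$ have $\mu_j-\E(g\xi_j)>a_2+2$. Otherwise the uniform distribution on these indices would belong to $\Pi$ and violate the last display.

For large $C$ we have $|g|/\sqrt n\leq\eps_1$. So $dQ=(1-g/\sqrt n)\,dP$ defines a distribution, and $\mu(Q)=\mu-\E(g\xi)$. Since $-\log(1-x)\leq x+x^2/\{2(1-\eps_1)\}$ for $|x|\leq\eps_1$, we have $n\,\KL(P\|Q)\leq\tau^2/\{2(1-\eps_1)\}$. This proves \eqref{eq:transfer}.

\emph{The full method.} We have $V^*(S)\leq\gamma m/2+A(S)$. So \eqref{eq:transfer} with $\tau=\rho$ gives \eqref{eq:opt1}.

\emph{The shortcut.} For a positive semidefinite matrix $Z$, $\rho^2\|Z\|$ is the maximum of $\operatorname{tr}(\Omega Z)$ over positive semidefinite $\Omega$ with $\operatorname{tr}\Omega\leq\rho^2$. Exchanging this maximum with the minimum in \eqref{eq:sdp}, we find such an $\Omega$ with
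\[
\Ab(S)=\#(S\setminus S^+)+\sum_{j\in S^+}\min(1,y_j),\qquad y_j=\frac{X_j^\top\Omega X_j}{(T_j-a)^2}.
\]
Let $S'=(S\setminus S^+)\cup\{j\in S^+:y_j>\eps_1\}$. Then $\Ab(S)\leq\#S'+\eps_1\#S$.

Draw $\Delta$ from $N(0,\eps_1^{-3}\Omega)$. Each $j\in S'$ satisfies $T_j+\langle\Delta,X_j\rangle\leq a$ with probability at least $\Pb(\eps_1)\geq1/2-\eps_1$. By Markov's inequality, $\|\Delta\|\leq\rho/\eps_1^2$ with probability at least $1-\eps_1$. So some $\Delta$ with $\|\Delta\|\leq\rho/\eps_1^2$ has $\#I\geq(1/2-2\eps_1)\#S'\geq\#S'/3$. Now \eqref{eq:transfer} with $\tau=\rho/\eps_1^2$, together with $\Vb(S)\leq\gamma m/2+\Ab(S)$, gives \eqref{eq:opt2}.
\end{proof}

A change of distribution with $n\,\KL=L$ can move a standardized mean by about $\sqrt{2L}$. The shift $C\sqrt\Gamma$ is therefore of lower order as $\alpha\to0$ with $\gamma$ fixed. In this sense Proposition~\ref{prop:lower} and \eqref{eq:opt1} agree, including the constant in front of $L$. The rules of Theorems~\ref{thm:weak} and~\ref{thm:opt} can be used together by giving each family level $\alpha/2$.

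\subsection{Comparison with permutation bounds}

The new bounds can be smaller than permutation bounds even when joint invariance holds. Let the $\xi_{ij}$ be signs. Suppose that $m/2$ variables are identical copies of one fair sign. The other $m/2$ are independent of these and of each other, with $\mu_j=2$. The null variables are jointly invariant under flipping the signs of subjects.

Use one-sided sign test \emph{p}-values $p_j$, $\alpha=0.01$ and thresholds in $[0,0.05]$, and let $S=\{j:p_j\leq0.05\}$. Let $n$, $m$ and the number of random sign flips tend to infinity. With probability tending to $0.95$ the common null \emph{p}-value exceeds $0.05$. We work on this event, where the FDP of $S$ is zero.

In \citet{hsg}, the local test for a set $I$ takes an envelope $B_I$ that lies above the curve $t\mapsto\#\{j\in I:p_j\leq t\}$ for a fraction $1-\alpha$ of the flips. It retains $I$ if the observed curve also lies below $B_I$. Fix $t_1\in(0.01,0.05)$ and let $I=\N\cup\{j\in S:p_j>t_1\}$. With probability tending to one, more than a fraction $\alpha$ of the flips bring the null \emph{p}-value below $t_1$. Then $B_I(t)\geq m/2$ for $t\geq t_1$, whatever family of candidate envelopes is used. The observed curve is zero up to $t_1$ and at most $m/2$ up to $0.05$, so $I$ is retained. Even full closed testing therefore gives an FDP bound of at least $\#(I\cap S)/\#S$. As $t_1\downarrow0.01$, the limit of this ratio tends to
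\[
1-\frac{\Phi\{2-\Phi^{-1}(0.99)\}}{\Phi\{2-\Phi^{-1}(0.95)\}}>0.41.
\]

For our method, $\lambda(S)\leq1+2m/n=o(m)$. By Theorem~\ref{thm:weak}, $\Vb(S)/\#S$ is asymptotically at most
\[
\frac{0.05}{\frac12\Phi\{2-\Phi^{-1}(0.95)\}}<0.16.
\]
The permutation envelope has to allow for a cluster of nulls that might have been rejected. The reweighting bound uses the fact that $S$ contains no such cluster.

\section{Discussion}

Finite-sample FDP bounds that adapt to unknown dependence have so far relied on joint invariance. We have shown that independence of the subjects can take its place. Each hypothesis then only has to supply its own scores, and the data show whether the discoveries could be due to one shared fluctuation.

The proof of Theorem~\ref{thm:rew} builds the weights sequentially. By Ville's maximal inequality for nonnegative supermartingales, its conclusion holds for all $n$ at once when $b$, $k$, $\beta$ and $\sigma$ are fixed. So the bounds from the exponential rule remain valid under optional stopping.

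The results have limits. The method needs statistics that are sums of bounded scores, whereas permutation methods accept any statistic. Validity holds whenever the explicit conditions on the parameters are met, but the constants in the power theorems are large, and we have not studied performance by simulation. For a few dozen subjects we expect permutation methods to be better when their assumption is credible. The new bounds are also not a uniform improvement. In particular, they do not gain from duplicated variables in the way that the max\emph{T} method of \citet{wy} does. It remains open whether the shift $C\sqrt\Gamma$ in Theorem~\ref{thm:opt} can be replaced by a quantity that is optimal for each distribution, and whether the sharp constant in \eqref{eq:opt1} can be reached in polynomial time.

\end{document}
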